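# A Direct-Detection Floor for sub-GeV Thermal Dark Matter with Any Minimal Anomaly-Free Mediator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermal-relic targets for sub-GeV dark matter have been computed for eight anomaly-free vector mediators. These belong to a continuous family in which the electron signal or the nuclear signal can vanish, so testing the benchmarks does not test the family. Here we determine the targets for the whole family, for complex scalar and Dirac dark matter. When the kinetic mixing is generated by Standard Model loops, anomaly cancellation implies a nuclear-recoil floor that is independent of the charges, the cutoff and the quark-loop uncertainties. For masses of 10–50 MeV, the floor appears once electron-recoil limits fall below 0.134 times the dark photon target. This threshold is optimal, and the floor is nearly attained. A weaker floor holds up to 1 GeV. For integer lepton charges up to ten, one nuclear target suffices. For Dirac dark matter, the cosmic microwave background already supplies the electron limit. Above the muon threshold it also fixes the combination $2\sigma_p+\sigma_n$, for any charges and any kinetic mixing.

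## I. Introduction

Thermal freeze out relates the dark matter (DM) abundance to couplings that can be measured in the laboratory. Below the GeV scale it requires a light mediator [1]. Electron-recoil experiments have now reached the resulting target for scalar DM with a dark photon, and exclude it away from resonance [2, 3].

Han and Krnjaic [4] extended this target to gauged $L_i-L_j$, $B-L$ and $B-3L_i$. They found that the mediators with tree-level electron couplings are excluded or nearly so, while the others remain viable. They note that their list is complete up to linear combinations.

The linear combinations matter, because amplitudes can cancel. Some have no electron signal and others have no nuclear signal. It is therefore not clear that any finite sensitivity can falsify this class of thermal relics.

In this paper we show that a finite sensitivity does suffice under the mixing assumption of Ref. [4], and we compute it. Anomaly cancellation leaves three independent couplings. They are fixed by scattering on electrons and on two nuclei, because the determinant of this map is proportional to $\ln(m_\tau/m_\mu)$ and does not involve the cutoff. The relic abundance prevents all three from being small.

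Several ingredients are known. Greljo et al. [5] studied the same charge assignments in connection with the muon magnetic moment. The $L_\mu-L_\tau$ target is discussed in Refs. [6], and Hapitas et al. [7] showed that a bare kinetic mixing can hide it. Cancellations between proton and neutron amplitudes are familiar from isospin-violating DM [8]. Aonashi et al. [9] used a hypercharge admixture to suppress charged-lepton annihilation in the $B-L$ model, and Ref. [10] translates annihilation limits into electron cross sections. To our knowledge, the floor and the sum rules below are new.

Sec. II defines the models, and Sec. III reduces the relic condition to two inequalities. Sec. IV lists the observables, Sec. V derives the results, and Sec. VI discusses their scope.

## II. Model Overview

We take $\chi$ to be a complex scalar or a Dirac fermion of mass $m$, with a vector current $J_D$. It couples to a mediator of mass $M>m$ through

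$$
\mathcal L\supset-Z'_\mu\Big(bJ_B^\mu+\sum_i l_iJ_{L_i}^\mu+\eta J_{\rm EM}^\mu+g_DJ_D^\mu\Big).\tag{1}
$$

Here $b$ and $l_i$ include the gauge coupling, and $\eta=\varepsilon e$ is the kinetic mixing at zero momentum.

### Mediator Particles

***Charges***: We call a model *minimal* if its new fields are Standard Model (SM) singlets and the charged-fermion masses and quark mixing come from renormalizable Yukawa couplings. Every minimal model has the form of Eq. (1), by the following standard argument (see Ref. [5]).

A shift by hypercharge, absorbed in $\eta$, makes the Higgs neutral. The left-handed charge matrices then commute with $YY^\dagger$ for each Yukawa matrix $Y$, so they are diagonal in the mass bases and equal to the right-handed ones. Since no CKM element vanishes, all quark charges are equal. The $SU(2)_L^2\times U(1)$ anomaly requires

$$
3b+l_e+l_\mu+l_\tau=0.\tag{2}
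$$

The remaining anomalies cancel with right-handed neutrinos of charges $l_i$, which we take to be heavy. We solve Eq. (2) by writing

$$
l_{\mu,\tau}=\pm d-\tfrac12(3b+l_e).\tag{3}
$$

The charged leptons, the nucleons, and a nucleus with $z=Z/A$ (per nucleon) have couplings

$$
a_i=l_i-\eta,\qquad a_p=b+\eta,\qquad a_n=b,\qquad a_z=b+z\eta.\tag{4}
$$

***Radiative Mixing***: For its gauged models, Ref. [4] takes the mixing to vanish at a scale $\Lambda$ between 100 GeV and $M_{\rm Pl}$. The one-loop mixing [11] is then

$$
\eta=\frac{2\alpha}{3\pi}\Big[\sum_il_i\ln\frac{\Lambda}{m_i}-b\ln\frac{\Lambda}{m_h}\Big],\qquad m_h^3=\frac{(m_um_cm_t)^2}{m_dm_sm_b}.\tag{5}
$$

With Eq. (3) and $\bar m=\sqrt{m_\mu m_\tau}$, this becomes

$$
\eta+Kb=\eta_0\,(d+\rho\,l_e),\tag{6}
$$

where

$$
\eta_0=\frac{2\alpha}{3\pi}\ln\frac{m_\tau}{m_\mu}=4.37\times10^{-3},\qquad
\rho=\frac{\ln(\bar m/m_e)}{\ln(m_\tau/m_\mu)}=2.389,\qquad
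K=\frac{2\alpha}{3\pi}\ln\frac{\Lambda^4}{\bar m^3m_h}.\tag{7}
$$

Over this range of $\Lambda$, $K$ runs from 0.03 to 0.27. The cutoff enters only through $K$. So do the quark loops, to all orders in QCD, since they are proportional to $b$. We therefore treat $K$ as unknown. *Radiative mixing* will mean Eq. (6) with any $0\le K\le2$.

***Free Mixing***: Alternatively, $\eta$ can be an independent parameter. This case includes the dark photon.

## III. Cosmological Evolution

We use the framework of Ref. [4]. DM is symmetric, stays in kinetic equilibrium, and annihilates to SM states through $s$-channel $Z'$ exchange. The SM contribution to the width $\Gamma$ is negligible. Annihilation is computed at leading order in $\alpha$.

The cross section factorizes as $\sigma_{\rm ann}=S(s)N(s)$, with

$$
S=\frac{g_D^2}{12\pi[(s-M^2)^2+M^2\Gamma^2]}\times\begin{cases}s\beta_\chi,&\text{scalar},\\ (s+2m^2)/\beta_\chi,&\text{Dirac},\end{cases}\tag{8}
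$$

$$
N=\tfrac12\sum_il_i^2+\sum_iw_i(s)\,a_i^2+h(s).\tag{9}
$$

Here $\beta_j=\sqrt{1-4m_j^2/s}$, and $w_i=\beta_i(3-\beta_i^2)/2\le1$ above threshold and zero below it. The three terms describe neutrinos, charged leptons and hadrons. For $m\ge10$ MeV we can set $w_e=1$.

***Hadrons***: We need only a crude bound on $h$. Rescaling the measured $R$ ratio [12] by the quark couplings [13] gives peak values of about $9\eta^2$ at the $\rho$ meson, $12(2b+\eta)^2$ at the $\omega$, and $50(b-\eta)^2$ at the $\phi$. The continuum is much smaller, and charmonium is Boltzmann suppressed. We adopt the conservative input

$$
0\le h\le100\,(|b|+|\eta|)^2.\tag{10}
$$

***Reference Coupling***: Define $g_\star$ so that the constant $N=g_\star^2$ gives the observed abundance at the chosen $m$, $M$ and $g_D$. From now on, **all SM couplings are measured in units of $g_\star$**.

With $x=m/T$, the yield obeys [14]

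$$
Y'=-\lambda(x)\bar N(x)\,(Y^2-Y_{\rm eq}^2).\tag{11}
$$

The rate $\lambda>0$ is independent of the SM couplings, and $\bar N$ is an average of $N(s)$ with positive weight. We start in equilibrium at $x=10$. Since $Y_{\rm eq}$ decreases, $Y>Y_{\rm eq}$ afterwards.

For two models with $\bar N_1>\bar N_2$ at all $x$, the difference $D=Y_2-Y_1$ obeys

$$
D'=-\lambda\bar N_2(Y_1+Y_2)D+\lambda(\bar N_1-\bar N_2)(Y_1^2-Y_{\rm eq}^2).\tag{12}
$$

The source is positive, and the damping coefficient is integrable because annihilation freezes out. Hence $D(\infty)>0$. Comparison with the reference model shows that a thermal relic has $\inf\bar N\le1\le\sup\bar N$.

Define

$$
N_0=a_e^2+\tfrac12\sum_il_i^2=a_e^2+\tfrac12l_e^2+\tfrac14(3b+l_e)^2+d^2.\tag{13}
$$

Every thermal relic then satisfies

$$
N_0\le1\le N_0+w\big[a_\mu^2+a_\tau^2+100(|b|+|\eta|)^2\big],\tag{14}
$$

with $w=1$. For $10\ {\rm MeV}\lesssim m\lesssim50$ MeV, the muon, tau and hadron channels are negligible and we may set $w=0$. We call this the *light regime*. There $N_0=1$ is both necessary and sufficient, and the reference model is the dark photon.

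***Normalization***: Define

$$
\sigma_\star=\frac{g_D^2g_\star^2m^2}{\pi M^4},\qquad \sigma_0=\frac{\sigma_\star M^4}{(M^2-4m^2)^2+M^2\Gamma^2}.\tag{15}
$$

Near threshold, $\sigma v=\sigma_0N$ for Dirac DM and $\sigma v=\sigma_0Nv^2/6$ for scalar DM. Away from resonance, the standard approximation [15] for particles plus antiparticles is

$$
\Omega h^2\simeq\frac{2.14\times10^9\,(n+1)\,x_f^{\,n+1}\ {\rm GeV}^{-1}}{\sqrt{g_{\rm eff}}\,M_{\rm Pl}\,\sigma_0},\tag{16}
$$

with $n=0$ for Dirac and $n=1$ for scalar DM. At $m=30$ MeV, $g_{\rm eff}=10.75$ and $x_f\simeq16.5$ (Dirac) or $16.9$ (scalar). Setting $\Omega h^2=0.12$ gives

$$
\sigma_0\simeq2.9\times10^{-36}\ {\rm cm}^2\ \text{(Dirac)},\qquad\sigma_0\simeq1.0\times10^{-34}\ {\rm cm}^2\ \text{(scalar)}.\tag{17}
$$

These estimates hold to a few tens of percent from 10 MeV to 1 GeV. We use them only to convert our results into physical units.

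## IV. Experimental Searches

***Electron and Nuclear Recoils***: At zero momentum transfer, the electron and per-nucleon cross sections are

$$
\bar\sigma_e=a_e^2\,\frac{\mu_{\chi e}^2}{m^2}\,\sigma_\star,\qquad\sigma_z=a_z^2\,\frac{\mu_{\chi N}^2}{m^2}\,\sigma_\star,\tag{18}
$$

where $\mu_{\chi e}$ and $\mu_{\chi N}$ are reduced masses. Hydrogen has $z=1$. Helium, oxygen and silicon have $z\simeq1/2$.

We write an electron-recoil limit as $|a_e|\le\xi$. In the light regime, $\xi^2$ is the ratio of that limit to the dark photon target. Ref. [3] excludes the scalar target for $M/m\gtrsim2.8$ at $m=20$–200 MeV. For $M\gg m$ and $m=20$–50 MeV, this corresponds to $\xi^2\lesssim(1-4/2.8^2)^2\simeq0.24$.

***CMB***: For self-conjugate DM, Planck requires $f_{\rm eff}\langle\sigma v\rangle/m<3.2\times10^{-28}\ {\rm cm^3\,s^{-1}\,GeV^{-1}}$ [16]. The limit is twice as large for Dirac DM. With $\sigma_0c=8.6\times10^{-26}\ {\rm cm^3\,s^{-1}}$, Dirac DM away from resonance must satisfy

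$$
\big[a_e^2+w_\mu a_\mu^2\big]_{s=4m^2}\le\mathcal B\equiv\frac{7.4\times10^{-3}}{f_{\rm eff}}\,\frac{m}{\rm GeV}.\tag{19}
$$

We take $f_{\rm eff}=0.5$ below the muon threshold and $0.2$ above it [17].

***BBN***: We restrict to $m\gtrsim10$ MeV, since lighter thermal relics are constrained by nucleosynthesis and $N_{\rm eff}$ [18].

## V. Results

***Sum Rule***: Eq. (4) gives $b=a_n$, $\eta=a_p-a_n$ and $l_e=a_e+a_p-a_n$. In the light regime, the complete set of thermal targets is therefore

$$
a_e^2+\tfrac12(a_e+a_p-a_n)^2+\tfrac14(a_e+a_p+2a_n)^2+d^2=1.\tag{20}
$$

For radiative mixing, Eq. (6) also determines the last term:

$$
d=\frac{a_p-(1-K)a_n}{\eta_0}-\rho\,(a_e+a_p-a_n).\tag{21}
$$

The targets thus form an ellipsoid in the space of three scattering amplitudes. Each benchmark of Ref. [4] is one solution of Eq. (20). Neglecting loop corrections, $L_e-L_{\mu,\tau}$, $B-L$ and $B-3L_e$ have $a_e^2=1/2$, $2/5$ and $2/3$. The $L_\mu-L_\tau$ model has $a_e^2\simeq a_p^2\simeq\eta_0^2$.

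This gives an exact falsification test. Upper limits on $|a_e|$ and two different $|a_z|$ define a box around the origin. Since $N_0$ is a positive quadratic form, the limits exclude every model at a given $K$ if and only if $N_0<1$ at all corners of the box. Since $N_0$ is convex in $K$, only the two ends of a range of $K$ need to be checked.

***Ceilings***: Write $a_z=\tfrac13(3b+l_e)+(z-\tfrac13)l_e-za_e$. The Cauchy–Schwarz inequality and $N_0\le1$ give, for any mixing and mass,

$$
a_e^2\le1,\qquad a_z^2\le3z^2-\tfrac43z+\tfrac23.\tag{22}
$$

In the light regime with free mixing, each bound is attained at $d=0$.

***Nuclear Floor***: Our main result is the following. *Consider any minimal model with radiative mixing that gives the observed abundance and has $|a_e|\le\xi$. For any two nuclear targets with $z_1\ne z_2$,*

$$
\boxed{\ |a_{z_1}|+|a_{z_2}|\ \ge\ \eta_0\,|z_1-z_2|\,\big[F_w(\xi)-0.025\big]\ }\tag{23}
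$$

*where*

$$
F_w(\xi)=\sqrt{\frac{1-(7+2w)\xi^2/4}{1+2w}}-\rho\,\xi.\tag{24}
$$

The function $F_0$ is positive for $\xi^2<\xi_0^2\equiv(7/4+\rho^2)^{-1}=0.134$, and $F_1$ is positive for $\xi^2<0.052$. Whenever the bracket is positive, at least one of the two targets has

$$
\sigma_z\ \ge\ \tfrac14\,\eta_0^2\,(z_1-z_2)^2\,[F_w(\xi)-0.025]^2\,\frac{\mu_{\chi N}^2}{m^2}\,\sigma_\star.\tag{25}
$$

To prove Eq. (23), we may assume that the bracket is positive, so $\xi<0.37$. We may also assume $|a_{z_1}|+|a_{z_2}|<\eta_0|z_1-z_2|$, since $F_w\le1$. From

$$
\eta=\frac{a_{z_1}-a_{z_2}}{z_1-z_2},\qquad b=\frac{z_1a_{z_2}-z_2a_{z_1}}{z_1-z_2},\tag{26}
$$

it follows that $|\eta|,|b|<\eta_0$.

Eqs. (3) and (4) give $l_e=a_e+\eta$ and

$$
a_{\mu,\tau}=\pm d-\tfrac12(a_e+3b+3\eta).\tag{27}
$$

The second inequality in Eq. (14) therefore implies

$$
\begin{aligned}
1&\le(1+2w)d^2+\xi^2+\tfrac12(\xi+\eta_0)^2+\tfrac14(\xi+4\eta_0)^2+\tfrac w2(\xi+6\eta_0)^2+400w\eta_0^2\\
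&=(1+2w)d^2+\tfrac14(7+2w)\xi^2+(3+6w)\xi\eta_0+(4.5+418w)\eta_0^2.
\end{aligned}\tag{28}
$$

The last two terms sum to less than 0.023. Set $u=1-(7+2w)\xi^2/4$, which exceeds 0.69. Then $\sqrt u-\sqrt{u-0.023}<0.014$, so

$$
|d|\ge\sqrt{\frac{u}{1+2w}}-0.014.\tag{29}
$$

Next, $\rho|l_e|\le\rho\xi+\rho\eta_0<\rho\xi+0.011$. Eq. (6) then gives

$$
|\eta+Kb|\ge\eta_0\,[F_w(\xi)-0.025].\tag{30}
$$

Finally, we use the identity

$$
(z_1-z_2)(\eta+Kb)=(1-Kz_2)\,a_{z_1}-(1-Kz_1)\,a_{z_2}.\tag{31}
$$

Both coefficients on the right have magnitude at most one for $0\le K\le2$. This proves Eq. (23).

***Sharpness***: In the light regime, the floor cannot be improved in three respects.

First, the threshold $\xi_0$ is optimal. The model

$$
b=0,\qquad(l_e,l_\mu,l_\tau)\propto\Big(\ln\frac{m_\tau}{m_\mu},\ \ln\frac{m_e}{m_\tau},\ \ln\frac{m_\mu}{m_e}\Big)\tag{32}
$$

has $d=-\rho l_e$ and hence $\eta=0$ for every $K$. Its nuclear amplitudes all vanish, and Eq. (20) gives $|a_e|=\xi_0$. Rational charges come arbitrarily close to this point. Even $L_e-3L_\mu+2L_\tau$ has $a_e^2\simeq1/8$ and a proton cross section about 650 times below that of $L_\mu-L_\tau$.

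Second, the floor is nearly attained. Fix $K\le0.3$, $a_e=\xi<\xi_0$ and $a_{z_2}=0$, and vary $a_{z_1}$. At $a_{z_1}=0$ we have $N_0=\xi^2/\xi_0^2<1$, so $N_0=1$ has two solutions. At each, $d$ and $l_e$ are bounded, so Eqs. (6), (26) and (31) give $b,\eta=O(\eta_0)$. The solutions therefore have $d=\pm\sqrt{1-7\xi^2/4}+O(\eta_0)$. The negative one gives

$$
|a_{z_1}|+|a_{z_2}|=\frac{\eta_0|z_1-z_2|}{1-Kz_2}\,[F_0(\xi)+O(\eta_0)].\tag{33}
$$

For $z_2=1/2$, the factor $(1-Kz_2)^{-1}$ is 1.02 at $\Lambda=100$ GeV and 1.16 at $\Lambda=M_{\rm Pl}$.

Third, all three measurements are needed. Any two amplitudes vanish on a line through the origin, and that line meets the ellipsoid.

***Integer Charges***: The second nucleus is unnecessary if the charges are simple. *Suppose that the lepton charges are integers of magnitude at most ten, and that the mixing is radiative with $K\le0.3$. Then a thermal relic with $|a_e|\le\xi$ satisfies, for every $0<z\le1/2$,*

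$$
|a_z|\ge z\,\eta_0\,[F_w(\xi)-0.025].\tag{34}
$$

This covers all 419 vector-like charge assignments counted in Ref. [5]. In the light regime, $L_\mu-L_\tau$ has $|a_z|\simeq z\eta_0$. For small $\xi$ it is therefore essentially the hardest of these models to detect.

To prove Eq. (34), we may assume $|a_z|<z\eta_0$. The bound $N_0\le1$ implies $d^2+l_e^2/2\le1$, so $|d+\rho l_e|\le\sqrt{1+2\rho^2}<3.53$. Since

$$
a_z=(1-Kz)\,b+z\eta_0(d+\rho l_e),\tag{35}
$$

we obtain $|b|<0.012$, and Eq. (6) then gives $|\eta|<0.02$.

If $b\ne0$, Eq. (2) shows that $|3b|$ is at least one unit of charge. Hence $|l_i|\le30|b|<0.36$ and $|a_i|<0.38$. The right side of Eq. (14) is then at most

$$
\tfrac32(0.36)^2+3(0.38)^2+100(0.032)^2<1,\tag{36}
$$

which is a contradiction. Thus $b=0$ and $|\eta|=|a_z|/z<\eta_0$. Eq. (30) now applies and gives Eq. (34).

***Free Mixing***: If $\eta$ is unrestricted, the conditions $a_e=a_p=a_n=0$ force $b=\eta=l_e=0$. The blind spot of Ref. [7], $L_\mu-L_\tau$ with vanishing low-energy mixing, is therefore the only one in the family.

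Eqs. (26)–(29) did not use the mixing formula. Any model with $|a_e|\le\xi<0.37$ and $|a_{z_1}|+|a_{z_2}|<\eta_0|z_1-z_2|$ thus has

$$
|a_\mu|\ge\sqrt{\frac{u}{1+2w}}-\frac\xi2-0.03.\tag{37}
$$

Such models have a muon coupling of order $g_\star$, and are targets for muon-beam searches [6].

***Dirac DM Below the Muon Threshold***: For $m\le m_\mu$, Eq. (19) gives $|a_e(4m^2)|\le0.04$. We must allow for running between $s=0$ and $s=4m^2$. The muon loop shifts $a_e$ by at most

$$
\frac{\alpha}{3\pi}|a_\mu|\left[-6\int_0^1dy\,y(1-y)\ln(1-2y)^2\right]=\frac{8\alpha}{9\pi}|a_\mu|<0.005.\tag{38}
$$

Here we used $|a_\mu|=|l_\mu-l_e+a_e|\le\sqrt5$, which follows from $N_0\le1$. The electron loop rescales $a_e$ by about 1%, and the tau and hadron loops contribute about $10^{-3}$ at most.

We can therefore take $\xi=0.05$. For Dirac DM with radiative mixing, the nuclear floor holds without any electron-recoil data.

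The same limit restricts the $B-3L_{\mu,\tau}$ Dirac targets, which Ref. [4] lists as viable. These have

$$
a_e^2\simeq\tfrac29\big(K\pm\tfrac32\eta_0\big)^2,\tag{39}
$$

with the upper sign for the muon. At $\Lambda=M_{\rm Pl}$ this is at least 0.016, ten times the largest value allowed by Eq. (19) for $m\le m_\mu$. Loop-induced annihilation to $e^+e^-$ thus excludes the upper part of both bands.

***Dirac DM Above the Muon Threshold***: Here the CMB bounds $a_\mu$ as well, and no assumption about the mixing is needed. Let $\nu=\tfrac12\sum_il_i^2$, so that the present-day annihilation cross section to neutrinos is $\nu\sigma_0$. Decompose

$$
(l_e,l_\mu,l_\tau)=(\eta,\ \eta,\ -3b-2\eta)+(a_e,\ a_\mu,\ -a_e-a_\mu),\tag{40}
$$

and use the norm $\|l\|^2=\tfrac12\sum_il_i^2$. The squared norm of the first vector is

$$
(a_p-a_n)^2+\tfrac12(2a_p+a_n)^2=3a_p^2+\tfrac32a_n^2,\tag{41}
$$

in which the cross terms cancel. The squared norm of the second is $a_e^2+a_\mu^2+a_ea_\mu\le3\mathcal B/(2w_\mu)$. The triangle inequality gives

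$$
\Big|\sqrt{3a_p^2+\tfrac32a_n^2}-\sqrt\nu\Big|\le\sqrt{\frac{3\mathcal B}{2w_\mu(4m^2)}},\tag{42}
$$

up to percent-level running of the couplings. The right side is 0.10, 0.13 and 0.24 at $m=0.15$, 0.3 and 1 GeV. Within this error,

$$
\boxed{\ 2\sigma_p+\sigma_n\simeq\frac23\,\nu\,\frac{\mu_{\chi N}^2}{m^2}\,\sigma_\star\ }\tag{43}
$$

If neutrinos dominate annihilation at freeze out, as the CMB requires them to do at recombination, then $\nu\simeq1$. Eq. (43) is then a single thermal target for every minimal mediator.

As checks, $B-3L_\tau$ has $a_p^2\simeq a_n^2\simeq2/9$, and the $B-L$ model with its charged-lepton couplings removed [9] has $a_p=0$ and $a_n^2=2/3$. Both satisfy the sum rule.

Since $a_n=2a_{1/2}-a_p$, the expression in Eq. (41) is at most $\tfrac{33}{2}\max(a_p^2,a_{1/2}^2)$. Either hydrogen or an isoscalar nucleus therefore has $a_z^2\gtrsim0.06\,\nu$.

## VI. Discussion

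We have replaced a list of benchmarks by the thermal targets of the entire minimal anomaly-free family. With radiative mixing, this family can be falsified at a finite, calculable sensitivity. Table I gives the required cross sections. For light scalar DM with $M\gg m$, existing electron-recoil limits are within about a factor of two of the threshold $\xi_0^2$.

**Table I.** Floors on the per-nucleon cross section in cm², from Eqs. (17), (25), (34) and (43), for $M\gg m$. Each entry is to be multiplied by $\mu_{\chi N}^2/m^2$, and by a further factor of roughly 0.3 if $M=3m$. The fourth column bounds the larger of the two cross sections. The last row holds for any mixing, within the error in Eq. (42). The others assume radiative mixing.

| DM | Mass | Input | Any charges, $z=1$ and $1/2$ | Integer charges $\le10$, $z=1/2$ |
|---|---|---|---|---|
| Scalar | 10–50 MeV | $\xi=0.3$ | $4\times10^{-42}$ | $1.5\times10^{-41}$ |
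| Scalar | 10–50 MeV | $\xi=0.1$ | $6\times10^{-41}$ | $2.5\times10^{-40}$ |
| Scalar | 10 MeV–1 GeV | $\xi=0.1$ | $1\times10^{-41}$ | $4.5\times10^{-41}$ |
| Dirac | 10–50 MeV | CMB | $2.5\times10^{-42}$ | $1\times10^{-41}$ |
| Dirac | 10 MeV–$m_\mu$ | CMB | $6\times10^{-43}$ | $2.6\times10^{-42}$ |
| Dirac | 0.15–1 GeV | CMB, $\nu\simeq1$ | $\sim2\times10^{-37}$ | same sum rule |

These floors are milestones for future experiments, and we have not recast any nuclear-recoil data. They refer to zero momentum transfer. Converting them to rates requires the target response, including the contribution of the electron cloud when $a_e\ne0$. Accelerator and neutrino limits remove some models and can only raise the floors. Our sharpness statements refer to the family before those limits are imposed.

Eqs. (20)–(25) also apply to several heavy mediators with a common $\Lambda$. Their contact amplitudes add, and the sum still obeys the linear relations (2) and (6). The effective charge ratios are then arbitrary real numbers, even if each mediator has simple charges.

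The dependence on $M$ and $g_D$ enters only through $\sigma_\star$. Near $M=2m$ this reference cross section decreases, and the floors decrease with it. Additional annihilation channels, such as forbidden annihilation to $Z'Z'$ [19], lie outside our framework. So do non-minimal models such as $B_i-B_j$, which need a larger flavor sector to generate quark mixing. They introduce further independent couplings, and our proof does not cover them.
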